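\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\nz}[1]{\|#1\|_{\mathcal{Z}}}
\newcommand{\airy}{(\partial_t+\partial_x^3)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[Self-similar blow-up for mKdV by energy estimates]{Stability of self-similar
blow-up for the modified Korteweg--de Vries equation by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B44, 35C06}
\keywords{Modified Korteweg--de Vries equation, self-similar solution, normal form}

\begin{document}

\begin{abstract}
Correia and C\^ote showed that a small self-similar solution of the modified KdV
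equation can be perturbed at its blow-up time by a small regular function, and that
the resulting solution is global. We give a short, self-contained proof which uses no
multilinear oscillatory integral. An explicit corrector handles small times, and a
resolvent identity handles large times.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its background}

This paper is about real solutions of the modified Korteweg--de Vries equation
\begin{equation}\tag{mKdV}\label{mkdv}
\partial_t u+\partial_x^3u=\sigma\,\partial_x(u^3),\qquad t>0,\ x\in\R,
\end{equation}
with either sign $\sigma=\pm1$. The solutions fixed by the symmetry
$u\mapsto\lambda u(\lambda^3t,\lambda x)$ are called self-similar. They are given by
\begin{equation}\label{selfsim}
S(t,x)=t^{-1/3}V(y),\quad y=\frac{x}{t^{1/3}},\qquad
V''=\frac y3V+\sigma V^3+\alpha,\quad\alpha\in\R .
\end{equation}
The small ones were constructed on the Fourier side in \cite{CCV19}. At $t=0$ they
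reduce to a combination of a Dirac mass and of $\mathrm{p.v.}(1/x)$. For $t>0$ they
oscillate as $x\to-\infty$ and decay only like $|x|^{-1/4}$.

These solutions matter at both ends of the time axis. As $t\to+\infty$, they enter
the asymptotics of small solutions \cite{DZ93,HN99,HN01,GPR16,HG16}. At $t=0$, they
describe corners and spirals in a flow of plane curves related to vortex patches
\cite{GP92,PV07}.

Correia, C\^ote and Vega \cite{CCV20} solved \eqref{mkdv} for positive times in a
critical space containing $S$. Correia and C\^ote \cite{CC22} then reached the blow-up
time: for a small regular $z$, they built a global solution with $u(t)-S(t)\to z$ as
$t\to0^+$. Their proof rests on a case analysis of several trilinear oscillatory
integrals. It also uses the stationary phase expansion and the global existence
theorem of \cite{CCV20}, and a kernel estimate from \cite{CCV19}. In \cite{CC24} they
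treated rougher perturbations of any size, locally in time and in other norms, by an
infinite sequence of normal form reductions.

Our aim is to prove the theorem of \cite{CC22}, for all $t>0$, without any of these
tools. The only oscillatory integral we meet is the linear one that defines the Airy
flow.

\subsection{Definitions and main result}

We write $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, $\jap x=(1+x^2)^{1/2}$, and $\|\cdot\|_p$
for the norm of $L^p(\R)$. The letter $y$ always stands for $x/t^{1/3}$. The profile
of $f$ at time $t$ is $\tilde f=e^{-it\xi^3}\hat f$; it is constant along the Airy
flow. The critical norm of \cite{CCV20} is
\[
\|f\|_{\E(t)}=\|\tilde f\|_\infty
+t^{-1/6}\|\partial_\xi\tilde f\|_{L^2(\R\setminus\{0\})}.
\]
It is scale invariant, and it allows $\tilde f$ to jump at $\xi=0$. For an interval
$I\subset(0,+\infty)$, the space $\E(I)$ consists of the real $u$ such that
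$\tilde u\in C(I,L^\infty)$ and $\|u\|_{\E(I)}:=\sup_{t\in I}\|u(t)\|_{\E(t)}<\infty$.

As in \cite{CC22}, we look for a solution of the form
\[
u=S+q,\qquad q=Z+w,\qquad Z=e^{-t\partial_x^3}z,
\]
so that the remainder $w$ has to solve
\begin{equation}\label{eqw}
\airy w=\sigma\,\partial_xR,\qquad R:=u^3-S^3,
\end{equation}
with $w(0)=0$. Let us describe how we bound it. The operator $L=x-3t\partial_x^2$
commutes with $\partial_t+\partial_x^3$, and
$\widehat{Lf}=ie^{it\xi^3}\partial_\xi\tilde f$. The inequality
$\|h\|_\infty^2\le\|h\|_2\|h'\|_2$ therefore gives
\begin{equation}\label{agmon}
\|\tilde f\|_\infty^2\le2\pi\|f\|_2\|Lf\|_2 .
\end{equation}
For small times it is thus enough to estimate $w$ and $Lw$ in $L^2$.

The bound on $Lw$ comes from the scaling symmetry, as in \cite{HN99,CC22}: the function
\begin{equation}\label{defLambda}
\Lambda:=Lq+3\sigma tR
\end{equation}
solves $\airy\Lambda=3\sigma u^2\partial_x\Lambda$. In the $L^2$ estimate for $w$,
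only one source term fails to be integrable at $t=0$, namely
$3\sigma Z\,\partial_x(S^2)$. We remove it by subtracting from $w$ the function
$3\sigma y\jap y^{-2}V(y)^2Z$. This is a normal form in the sense of Shatah
\cite{Sh85}, and the ODE in \eqref{selfsim} makes it explicit.

For large times the $L^2$ bounds grow, and \eqref{agmon} no longer suffices. Since
the norm only sees the modulus of $\tilde u$, we do not follow its phase. We follow
instead the Poisson integral of $|\tilde u|^2$, which is a quadratic form in a
resolvent of $-\partial_x^2$. Modulo $L$, this resolvent is the multiplication by a
function of $x$. One integration by parts then shows that the form is almost
conserved.

The perturbations are the real functions $z$ for which
\[
\nz z:=\|\jap\xi^2\hat z\|_1+\|\jap\xi\partial_\xi\hat z\|_2<\infty .
\]

\begin{thm}[Stability at blow-up time]\label{main}
There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let
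$z$ and a self-similar solution $S\in\E((0,+\infty))$ satisfy
\begin{equation}\label{small}
\nz z+\|S\|_{\E((0,+\infty))}<\delta .
\end{equation}
Then \eqref{eqw} has exactly one distributional solution $w\in\E((0,+\infty))$ such that
\begin{equation}\label{bounds}
\|w(t)\|_{\E(t)}\le\delta t^{1/9},\qquad\|w(t)\|_2\le\delta^2t^{1/18}
\qquad\text{for all }t>0 .
\end{equation}
This solution obeys the stronger bounds
\begin{equation}\label{better}
\|w(t)\|_{\E(t)}\lesssim\min\big(\delta,\ \delta^3(t^{1/6}+t^{1/4})\big),\qquad
\|w(t)\|_2\lesssim\delta^3\min(t^{1/6},t^{1/20}).
\end{equation}
The function $u=S+Z+w$ solves \eqref{mkdv} on $(0,+\infty)\times\R$. As $t\to0^+$, we
have $u(t)-S(t)\to z$ in $L^2$ and $\hat u(t)-\hat S(t)\to\hat z$ in $L^\infty$.
\end{thm}

\begin{nb}\label{compare}
This is the main theorem of \cite{CC22}. It differs from the wording of
arXiv:2201.03240 in two places.

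(i) The norm printed there is
\begin{equation}\label{printed}
\|z\|_1+\|\jap\xi^2\hat z\|_1+\|\jap\xi\partial_\xi\hat z\|_1 .
\end{equation}
The proof given there also uses $\jap\xi\partial_\xi\hat z\in L^2$, and the authors
include this condition when they recall their theorem in \cite[Section 1.1]{CC24}. It
cannot be left out: Appendix \ref{app} proves that the statement is false with
\eqref{printed} alone. Once the $L^2$ term is restored, their norm dominates $\nz z$,
so Theorem \ref{main} covers all their perturbations.

(ii) The printed statement places $w$ in $L^\infty(\R^+,L^2)$. We read this as
$L^\infty((0,T),L^2)$ for every $T$, in line with the growth allowed by
\eqref{bounds}. The same local reading is needed in the definition of
$\E((0,+\infty))$ in \cite{CC22}, because the $L^2$ norm of $\partial_\xi\tilde S(t)$
is a multiple of $t^{1/6}$. An $L^2$ bound uniform as $t\to+\infty$ is not proved
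here, nor in \cite{CC22}, where the $L^2$ estimate is carried out on $(0,1]$.
Heuristically there should be none, as $\tilde u$ and $\tilde S$ rotate at different
logarithmic rates.
\end{nb}

\begin{nb}
Besides the decomposition of $u$ and the use of $\Lambda$, we borrow from \cite{CC22}
the idea of a self-similar frequency cut-off and the uniqueness argument. Lemma
\ref{decay} is a variant of \cite[Lemma 6]{CCV20}, which goes back to \cite{HN01}. A
bound like that of Proposition \ref{modulus} is obtained in \cite{CCV20} by stationary
phase. The quadratic form in our proof of it is the leading term of the perturbation
determinant used by Killip, Vi\c san and Zhang \cite{KVZ18}, although integrability
plays no role here. Averaging the profile at a scale that depends on time is in the
spirit of the wave packet method \cite{IT15,HG16}. Frequency-localized masses are
central in \cite{IT23}.
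\end{nb}

Section \ref{sec2} contains the linear estimates, the corrector and the almost
conservation law. In Section \ref{sec3} we solve \eqref{eqw} from a time $t_0>0$, with
bounds independent of $t_0$. In Section \ref{sec4} we prove uniqueness and let
$t_0\to0$. Throughout these sections \eqref{small} holds with $\delta\le1$, and
implicit constants are absolute.

\section{Linear and nonlinear estimates}\label{sec2}

We measure pointwise decay by
\[
[f]_t:=\sup_{x\in\R}\Big(t^{1/3}\jap y^{1/4}|f(x)|
+t^{2/3}\jap y^{-1/4}|\partial_xf(x)|\Big).
\]

\begin{lem}[Decay]\label{decay}
For real $f$ and $t>0$,
\[
[f]_t\lesssim\|f\|_{\E(t)}\qquad\text{and}\qquad
[f]_t\lesssim\|\tilde f\|_\infty+\|\partial_\xi\tilde f\|_{L^1(\R\setminus\{0\})}.
\]
\end{lem}

\begin{proof}
By scaling we take $t=1$. Fix $x$ and $j\in\{0,1\}$, and set
\[
\phi=x\xi+\xi^3,\quad\xi_0=\sqrt{\max(-x,0)/3},\quad\rho=\jap x^{-1/4},\quad
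\mathcal K(I)=\int_I\xi^je^{i\phi}\,d\xi .
\]
We claim that, for every bounded interval $I\subset[0,+\infty)$,
\begin{equation}\label{kernel}
|\mathcal K(I)|\lesssim\frac{\rho^{2-2j}}{\rho+\operatorname{dist}(\xi_0,I)}
\le\frac{\rho^{1-2j}}{1+\operatorname{dist}(\xi_0,I)} .
\end{equation}
The part of $I$ where $|\xi-\xi_0|\le\rho$ contributes
$O(\rho(\xi_0+\rho)^j)=O(\rho^{1-2j})$. On the rest of $I$,
\[
|\phi'|\gtrsim|\xi-\xi_0|(\xi+|x|^{1/2})\gtrsim|\xi-\xi_0|(\xi+\rho^{-2}),
\]
so that $|\xi^j/\phi'|\lesssim\rho^{2-2j}/|\xi-\xi_0|$. The function $\xi^j/\phi'$ has
a bounded number of intervals of monotonicity, and an integration by parts gives
\eqref{kernel}.

Let $h$ be the restriction of $\tilde f$ to $(0,+\infty)$. For $A>\xi_0$, Fubini's
theorem gives
\[
\int_0^A\xi^je^{i\phi}h\,d\xi=h(\xi_0)\mathcal K([0,A])
+\int_{\xi_0}^Ah'(\zeta)\mathcal K([\zeta,A])\,d\zeta
-\int_0^{\xi_0}h'(\zeta)\mathcal K([0,\zeta])\,d\zeta .
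\]
Multiplied by $i^j/\pi$, the left side has a real part that tends to $\partial_x^jf$
in distributions as $A\to\infty$. Hence
\[
|\partial_x^jf(x)|\lesssim\jap x^{j/2-1/4}
\Big(\|h\|_\infty+\int_0^\infty\frac{|h'(\zeta)|}{1+|\zeta-\xi_0|}\,d\zeta\Big).
\]
The last integral is controlled both by $\|h'\|_1$ and by $\|h'\|_2$.
\end{proof}

We have $\|\hat z\|_\infty\le\|\partial_\xi\hat z\|_1\lesssim\delta$ and
$LZ=e^{-t\partial_x^3}(xz)$. Therefore, for all $t>0$,
\begin{equation}\label{SZ}
\begin{gathered}
{[S]_t}+[Z]_t+\|Z\|_{W^{2,\infty}}+\|Z\|_{H^1}+\|LZ\|_{H^1}\lesssim\delta,\\
\|Z\|_{\E(t)}\lesssim\delta(1+t^{-1/6}).
\end{gathered}
\end{equation}
If $[f_1]_t,[f_2]_t\lesssim\e$, then $a=f_1f_2$ satisfies
\begin{equation}\label{quad}
|a|\lesssim\e^2t^{-2/3}\jap y^{-1/2},\qquad|\partial_xa|\lesssim\e^2t^{-1}.
\end{equation}
We will also use that $\|\jap y^{-\gamma}\|_{L^2_x}=c_\gamma t^{1/6}$ for
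$\gamma>1/2$. In particular,
\begin{equation}\label{cube}
\|f^3\|_2\lesssim t^{-5/6}[f]_t^3 .
\end{equation}
The next lemma shows that the right side of \eqref{eqw} lies in $L^2$.

\begin{lem}\label{noloss}
If $a$ satisfies \eqref{quad} and $f$ is real, then
\[
\|\partial_x(af)\|_2\lesssim\e^2\big(t^{-1}\|f\|_2+t^{-7/6}\|f\|_{\E(t)}\big).
\]
\end{lem}

\begin{proof}
By scaling we take $t=1$, and it suffices to bound $\int\omega f_x^2$, where
$\omega=\jap x^{-1}$. We have $3f_{xx}=xf-Lf$. Moreover $Lf=g+c$, where the constant
$c$ comes from the jump of $\tilde f$ and $\|g\|_2+|c|\lesssim\|f\|_{\E(1)}$. We
integrate by parts on $[-A,A]$ and let $A\to\infty$. The boundary terms tend to zero
because $ff_x$ and $f^2$ are bounded, by Lemma \ref{decay}. This gives
\[
\int\omega f_x^2=\frac12\int\omega''f^2-\frac13\int\omega f\,(xf-g-c)
\lesssim\|f\|_2^2+\|f\|_2\|f\|_{\E(1)} .\qedhere
\]
\end{proof}

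All our energy estimates have the following form. Suppose that $\airy f=H+F$ on
$[s,t]$, with $f,H,F\in L^\infty([s,t],L^2)$. Then $\tilde f$ is Lipschitz in time with
values in $L^2$, and $\frac d{dt}\|f\|_2^2=2\int(H+F)f$. If
$\int Hf\le\kappa r^{-1}\|f\|_2^2$ at each time $r$, it follows that
\begin{equation}\label{energy}
t^{-\kappa}\|f(t)\|_2\le s^{-\kappa}\|f(s)\|_2+\int_s^tr^{-\kappa}\|F(r)\|_2\,dr .
\end{equation}
When $a$ satisfies \eqref{quad}, the terms $H=\partial_x(af)$ and $H=a\,\partial_xf$
are admissible with $\kappa=C\e^2$, since then $\int Hf=\pm\frac12\int a_xf^2$.

We now treat the source term of \eqref{eqw} near $t=0$.

\begin{lem}[The corrector]\label{corrector}
Let $R_0=(S+Z)^3-S^3$ and $\beta=B(y)Z$, where $B=3\sigma y\jap y^{-2}V^2$. For
$0<t\le1$,
\[
\|\beta\|_2+t^{1/3}\|\partial_x\beta\|_2
+t\,\|\airy\beta-\sigma\partial_xR_0\|_2\lesssim\delta^3t^{1/6}.
\]
\end{lem}

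\begin{proof}
By \eqref{SZ}, $|V|\lesssim\delta\jap y^{-1/4}$ and $|V'|\lesssim\delta\jap y^{1/4}$.
Integrating the ODE \eqref{selfsim} over $[0,1]$ gives $|\alpha|\lesssim\delta$. Thus
$V''=yV/3+r$ with $|r|+|r'|\lesssim\delta$. For $W=V^2$ we get
$|W^{(j)}|\lesssim\delta^2\jap y^{(j-1)/2}$ when $j\le2$, and
\[
W'''=\frac{4y}3W'+\frac23W+6V'r+2Vr'=\frac{4y}3W'+O(\delta^2\jap y^{1/4}).
\]
The function $\theta=y\jap y^{-2}$ satisfies $|\theta^{(j)}|\lesssim\jap y^{-1-j}$ and
$y\theta=1-\jap y^{-2}$. Hence $B=3\sigma\theta W$ satisfies
\begin{equation}\label{B}
\begin{gathered}
|B^{(j)}|\lesssim\delta^2\jap y^{(j-3)/2}\quad(j\le2),\\
B'''-\frac y3B'=3\sigma W'+O(\delta^2\jap y^{-3/4}).
\end{gathered}
\end{equation}
Together with \eqref{SZ}, this gives the bounds on $\beta$ and $\partial_x\beta$. Next,
\begin{align*}
\airy\beta&=t^{-1}\Big(B'''-\frac y3B'\Big)Z+3t^{-2/3}B''Z_x+3t^{-1/3}B'Z_{xx},\\
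\partial_xR_0&=3t^{-1}W'Z+3(S+Z)^2Z_x+3S_xZ^2 .
\end{align*}
By \eqref{B}, the first terms cancel in $\airy\beta-\sigma\partial_xR_0$, up to an
error $O(\delta^3t^{-1}\jap y^{-3/4})$ whose $L^2$ norm is $O(\delta^3t^{-5/6})$. The
terms with $Z_x$ are $O(\delta^3t^{-2/3})$ in $L^2$, and the term with $Z_{xx}$ is
$O(\delta^3t^{-1/6})$. Finally, $xZ=LZ+3tZ_{xx}$ gives $|Z|\lesssim\delta\jap x^{-1}$,
while $|S_x|\lesssim\delta t^{-3/4}\jap x^{1/4}$. So
$\|S_xZ^2\|_2\lesssim\delta^3t^{-3/4}$.
\end{proof}

The last estimate of this section is the one needed for large times.

\begin{prop}[The modulus of the profile]\label{modulus}
Let $u\in\E([1,T])$ be a distributional solution of \eqref{mkdv}, and set
\[
\e=\|u\|_{\E([1,T])},\qquad
\eta=\sup_{1\le t\le T}t^{-1/6}\|\partial_\xi\tilde u(t)\|_{L^2(\R\setminus\{0\})}\le\e .
\]
Then $\|\tilde u(t)\|_\infty^2\lesssim\|\tilde u(1)\|_\infty^2+\e\eta+\e^4$ for all
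$t\in[1,T]$.
\end{prop}

\begin{proof}
Since $u$ is real, $|\tilde u|$ is even in $\xi$. We have
\begin{gather}
\partial_t\tilde u=i\sigma\xi e^{-it\xi^3}\widehat{u^3},\qquad
\|u^3\|_2\lesssim\e^3t^{-5/6},\label{profile}\\
|\tilde u(t,\xi)-\tilde u(t,\xi')|\le\eta\,t^{1/6}|\xi-\xi'|^{1/2}
\qquad(\xi,\xi'>0).\label{holder}
\end{gather}

\emph{Step 1. Reduction to the frequency $1$.} By \eqref{profile},
$(\tilde u(t)-\tilde u(1))/\xi$ belongs to $L^2$. Hence
$\tilde u(t,0^+)=\tilde u(1,0^+)$, and \eqref{holder} gives
$|\tilde u(t,\xi)|\le\|\tilde u(1)\|_\infty+\eta$ whenever $0<t\xi^3\le1$.

It remains to bound the variation of $|\tilde u(t,\xi)|^2$, for fixed $\xi>0$, over
the times $t\ge\max(1,\xi^{-3})$. The scaling with $\lambda=1/\xi$ preserves $\e$ and
$\eta$. It sends this frequency to $1$, and these times into $[1,+\infty)$. It is
therefore enough to show that, if $u$ is defined on $[s,s']$ with $1\le s\le s'\le2s$,
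\begin{equation}\label{dyadic}
\big||\tilde u(s',1)|^2-|\tilde u(s,1)|^2\big|\lesssim\e\eta\,s^{-1/30}+\e^4s^{-1/5},
\end{equation}
and then to sum over dyadic intervals.

\emph{Step 2. The Poisson integral.} Let $\ell=s^{-2/5}$ and $k=1+i\ell$. For
$t\in[s,s']$, define
\[
Q(t)=\int\frac{|\tilde u(t,\xi)|^2}{\xi^2-k^2}\,d\xi .
\]
Because $|\tilde u|$ is even and $2k/(\xi^2-k^2)=1/(\xi-k)-1/(\xi+k)$,
\[
\frac1\pi\operatorname{Im}(kQ)
=\frac1\pi\int\frac{\ell\,|\tilde u(t,\xi)|^2}{(\xi-1)^2+\ell^2}\,d\xi
=|\tilde u(t,1)|^2+O(\e\eta\,s^{1/6}\ell^{1/2}),
\]
where we used \eqref{holder}. As $s^{1/6}\ell^{1/2}=s^{-1/30}$, estimate
\eqref{dyadic} will follow from $|Q'|\lesssim\e^4s^{-6/5}$.

\emph{Step 3. The resolvent identity.} By \eqref{profile}, $\tilde u/\jap\xi$ is
Lipschitz in time with values in $L^2$. Writing
$|\tilde u|^2=\tilde u(\xi)\tilde u(-\xi)$ and using Plancherel's theorem, we find
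\[
Q'=-4\pi\sigma\int u^3G\,dx,\qquad G:=(-\partial_x^2-k^2)^{-1}\partial_xu .
\]
The definition of $G$ gives $LG=(x+3tk^2)G+3t\,\partial_xu$, that is,
\[
G=m\,(LG-3t\,\partial_xu),\qquad m(x):=\frac1{x+3tk^2}.
\]
Since $m'=-m^2$, an integration by parts yields
\begin{equation}\label{key}
\int u^3G=\int mu^3\,LG-\frac{3t}4\int m^2u^4 .
\end{equation}

The profile of $G$ is $\frac i2\big(\frac1{\xi-k}+\frac1{\xi+k}\big)\tilde u$. It has
no jump, because the multiplier vanishes at $\xi=0$. Hence
\[
\|LG\|_2\lesssim\e(\ell^{-1}s^{1/6}+\ell^{-3/2})\lesssim\e s^{3/5}.
\]
Next, $|x+3tk^2|\gtrsim|x+3t|+t\ell$, so that
$\|m\|_2\lesssim(s\ell)^{-1/2}=s^{-3/10}$. Where $|x+3t|\le t$, Lemma \ref{decay}
gives $|u|\lesssim\e s^{-1/2}$. Elsewhere $|m|\lesssim s^{-1}$. Therefore
\[
\|mu^3\|_2\lesssim\e^3(s^{-3/2-3/10}+s^{-1-5/6})\lesssim\e^3s^{-9/5},\qquad
\|mu\|_2\lesssim\e s^{-1/3-3/10}.
\]
By the Cauchy--Schwarz inequality, the two terms in \eqref{key} are
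$O(\e^4s^{-6/5})$ and $O(\e^4s^{-43/30})$. This is the required bound on $Q'$.
\end{proof}

\section{Construction of an approximating family}\label{sec3}

From now on $\kappa=1/20$. We fix a small absolute constant $\e_0>0$ such that, for
$\e\le\e_0$, every use of \eqref{energy} below is valid with this $\kappa$. We first
solve \eqref{eqw} for a short time, and obtain the estimate on $\Lambda$ along the way.

\begin{prop}\label{local}
Let $\delta\le\e\le\e_0$ and $0<T_1\le T\le T_2$. Let $w_T$ be real, with
$\|w_T\|_2\le M$, $Lw_T\in L^2$ and $\|w_T\|_{\E(T)}\le\e/2$. There exist
$\tau=\tau(T_1,T_2,M,\e)>0$ and a solution $w\in\E(I)\cap C(I,L^2)$ of \eqref{eqw} on
$I=[T,T+\tau]$ such that $w(T)=w_T$, $Lw(t)\in L^2$ and $\|w\|_{\E(I)}\le\e$.

Moreover, for any real $g\in H^1$, the function $v=\Lambda-e^{-t\partial_x^3}g$
satisfies, for $t\in I$,
\begin{equation}\label{scaling}
t^{-\kappa}\|v(t)\|_2\le T^{-\kappa}\|v(T)\|_2
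+C\e^2\|g'\|_2\int_T^tr^{-2/3-\kappa}\,dr .
\end{equation}
\end{prop}

\begin{proof}
We write $C$ for absolute constants, and $C_*$ for constants which may depend on
$T_1$, $T_2$ and $M$ but not on $n$.

\emph{Step 1. Regularization.} Fix an even $\chi\in C_c^\infty(-2,2)$ with
$0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $n\ge1$, let $J$ be the Fourier multiplier
with symbol $\chi(t^{1/3}\xi/n)$. Consider
\begin{equation}\label{reg}
\airy q_n=\sigma\,\partial_xJR_n,\qquad R_n=u_n^3-S^3,\qquad u_n=S+Jq_n,
\end{equation}
with $q_n(T)=Z(T)+w_T$. We have $R_n=a_nJq_n$, where $a_n=u_n^2+u_nS+S^2$.

If $\tilde q_n\in H^1$, then $Jq_n\in L^\infty$ and $\jap xJq_n\in L^2$. As $S$ is
continuous in time with values in $L^\infty$, \eqref{reg} is an ODE for $\tilde q_n$ in
$H^1$, with a continuous right side which is Lipschitz on bounded sets. It has a real
$C^1$ solution, which persists as long as $\|\tilde q_n\|_{H^1}$ stays bounded.

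Put $w_n=q_n-Z$. We work on an interval starting at $T$, of length at most $1$, on
which $\|w_n\|_{\E(t)}\le\e$. The symbol of $J$ has bounded variation, and its
derivative is $O(t^{1/6})$ in $L^2$. So Lemma \ref{decay} gives
$[JZ]_t+[Jw_n]_t\lesssim\e$. Thus $a_n$ and $u_n^2$ satisfy \eqref{quad}, and
$t\|R_n\|_2\lesssim\e^3t^{1/6}$.

\emph{Step 2. The scaling identity.} The operator $\Omega=3t\partial_t+x\partial_x+1$
acts as $3t\partial_t-\xi\partial_\xi$ on the Fourier side. It commutes with $J$, and
$\Omega S=0$. Let $\Lambda_n=Lq_n+3\sigma tJR_n$. By \eqref{reg},
$\partial_x\Lambda_n=\Omega q_n$, and hence $\Omega u_n=\partial_xJ\Lambda_n$. Using
$(\Omega+2)f^3=3f^2\Omega f$, we obtain
\begin{equation}\label{Lambdan}
\airy\Lambda_n=\sigma(\Omega+2)JR_n=3\sigma J\big(u_n^2\,\partial_xJ\Lambda_n\big).
\end{equation}
Thus $v_n=\Lambda_n-e^{-t\partial_x^3}g$ solves $\airy v_n=H+F$, with
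\[
H=3\sigma J(u_n^2\,\partial_xJv_n),\qquad\|F\|_2\lesssim\e^2t^{-2/3}\|g'\|_2 .
\]
Since $\int Hv_n=-\frac{3\sigma}2\int\partial_x(u_n^2)(Jv_n)^2$, estimate
\eqref{energy} gives \eqref{scaling} for $v_n$.

\emph{Step 3. A uniform lifespan.} Take $g=xz$, so that $v_n=Lw_n+3\sigma tJR_n$. As
$\kappa<1/6$, Step 2 gives
\[
t^{-1/6}\|Lw_n(t)\|_2\le T^{-1/6}\|Lw_T\|_2+C\e^3+C_*(t-T).
\]
Estimate \eqref{energy}, applied to \eqref{reg} with $H=\sigma J\partial_x(a_nJq_n)$,
gives $\|q_n\|_2\le C_*$. Lemma \ref{noloss} then gives
$\|\partial_t\tilde w_n\|_2\le C_*$. By \eqref{agmon},
$\|\tilde w_n(t)-\tilde w_n(t')\|_\infty\le C_*|t-t'|^{1/2}$. Altogether,
\[
\|w_n(t)\|_{\E(t)}\le\e/2+C\e^3+C_*(t-T)^{1/2}.
\]
For $\e_0$ and $\tau$ small, the right side is at most $3\e/4$ on $I$. By continuity,
$w_n$ exists on $I$ and all the above bounds hold there.

\emph{Step 4. The limit $n\to\infty$.} The functions $\tilde w_n$ are uniformly bounded
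and uniformly $\frac12$-H\"older on $I\times\R$. A subsequence converges locally
uniformly to some $\tilde w$, which inherits the bounds of Step 3. For each $t$, we have
$Lw_n\rightharpoonup Lw$ and $Jq_n\rightharpoonup q$ in $L^2$. Since $[u_n]_t$ is
bounded, $u_n(t)\to u(t)$ locally uniformly, and $R_n(t)\to R(t)$ in $L^2$ by dominated
convergence. So $w$ solves \eqref{eqw}. Finally, $\Lambda_n(t)\rightharpoonup\Lambda(t)$
in $L^2$, and the convergence is strong at $t=T$. This proves \eqref{scaling}.
\end{proof}

\begin{prop}\label{global}
There is $\delta_0>0$ such that, for $\delta\le\delta_0$ and $t_0\in(0,1)$, equation
\eqref{eqw} has a solution $w\in\E([t_0,+\infty))$ with $w(t_0)=0$ and, for all
$t\ge t_0$,
\begin{equation}\label{uniform}
\|w\|_2\lesssim\delta^3\min(t^{1/6},t^\kappa),\qquad
\|Lw\|_2\lesssim\delta^3t^{1/3},\qquad\|w\|_{\E(t)}\lesssim\delta .
\end{equation}
The constants do not depend on $t_0$.
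\end{prop}

\begin{proof}
Let $\e=K\delta$, where $K\ge1$ will be chosen in Step 4. We take $\delta_0$ so small
that $\e\le\e_0$ and $\e^3\le\delta$. The constants in Steps 1--3 do not depend on $K$.

Suppose that $w$ has been built on $[t_0,T]$, starting from $w(t_0)=0$, by finitely
many applications of Proposition \ref{local}. If $T>1$, we arrange that one of them
starts at time $1$. Then $\|w\|_{\E(t)}\le\e$ and $[u]_t\lesssim\e$. Adding up the
inequalities \eqref{scaling}, we see that they hold from the initial time $t_0$, and
also from the initial time $1$. We will show that $\|w\|_{\E(t)}\le\e/2$.

\emph{Step 1. Bound on $w$ in $L^2$.} Write $R=aw+R_0$, where
$a=u^2+u(S+Z)+(S+Z)^2$ satisfies \eqref{quad}. For $t\le1$, the function $f=w-\beta$
solves
\[
\airy f=\sigma\partial_x(af)+F,\qquad
F=\sigma\partial_x(a\beta)+\sigma\partial_xR_0-\airy\beta .
\]
By Lemma \ref{corrector}, $\|F\|_2\lesssim\delta^3t^{-5/6}$ and
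$\|f(t_0)\|_2\lesssim\delta^3t_0^{1/6}$. By Lemma \ref{noloss}, $\partial_x(af)$ is
bounded in $L^2$. As $\kappa<1/6$, estimate \eqref{energy} gives
$\|w\|_2\lesssim\delta^3t^{1/6}$.

For $t\ge1$ we apply \eqref{energy} to $w$ itself, from time $1$, with
$F=\sigma\partial_xR_0$. Here $R_0=(3S^2+3SZ+Z^2)Z$, so Lemma \ref{noloss} and
\eqref{SZ} give $\|F\|_2\lesssim\delta^3t^{-1}$. Hence
$\|w\|_2\lesssim\delta^3t^\kappa$.

\emph{Step 2. Bound on $Lw$.} For $t\le1$ we have $\|q\|_2\lesssim\delta$ and
$|R|\lesssim\e^2t^{-2/3}|q|$. Using \eqref{cube} for $t\ge1$, we get in all cases
\begin{equation}\label{tR}
t\|R\|_2\lesssim\e^3\min(t^{1/3},t^{1/6}).
\end{equation}
We apply \eqref{scaling} from time $t_0$ with $g=xz$, so that $v=Lw+3\sigma tR$. Since
$w(t_0)=0$, we obtain $\|v\|_2\lesssim\e^3t^{1/3}$, and then
$\|Lw\|_2\lesssim\e^3t^{1/3}$. By \eqref{agmon} and Step 1,
\begin{equation}\label{short}
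\|w(t)\|_{\E(t)}\lesssim\e^3(t^{1/6}+t^{1/4}).
\end{equation}

\emph{Step 3. Large times.} Let $t\ge1$. By Step 2 and \eqref{SZ},
$\|\Lambda(1)\|_2+\|\tilde u(1)\|_\infty\lesssim\delta$. We apply \eqref{scaling} from
time $1$ with $g=0$, and find $\|\Lambda(t)\|_2\lesssim\delta t^\kappa$. With
\eqref{defLambda} and \eqref{tR}, this gives $\|Lq\|_2\lesssim\delta t^{1/6}$.

Thus $u=S+q$ satisfies the hypotheses of Proposition \ref{modulus}, with
$\|u\|_{\E([1,T])}\lesssim\e$ and $\eta\lesssim\delta$. We conclude that
$\|\tilde u\|_\infty^2\lesssim\delta^2+\e\delta+\e^4\lesssim\e\delta$. Subtracting $S$
and $Z$,
\begin{equation}\label{long}
\|w(t)\|_{\E(t)}\lesssim(\e\delta)^{1/2}=K^{-1/2}\e\qquad(t\ge1).
\end{equation}

\emph{Step 4. Conclusion.} Choose $K$ large and then $\delta_0$ small. By
\eqref{short} for $t\le1$ and \eqref{long} for $t\ge1$, we have $\|w\|_{\E(t)}\le\e/2$
on $[t_0,T]$. So Proposition \ref{local} can be applied again at time $T$. By Step 1,
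its lifespan is bounded below as long as $T$ stays bounded. The solution is therefore
global. Since $K$ is an absolute constant, \eqref{uniform} follows.
\end{proof}

\section{Proof of the main result}\label{sec4}

One estimate gives both uniqueness and the convergence as $t_0\to0$.

\begin{prop}[Difference of two solutions]\label{diff}
Let $0<s<T$, and let $w_1,w_2\in L^\infty([s,T],L^2)$ be distributional solutions of
\eqref{eqw} with $\|w_j\|_{\E([s,T])}\le\e$, where $\e\ge\delta$. Then
\[
\|w_1(t)-w_2(t)\|_2\le(t/s)^{C\e^2}\|w_1(s)-w_2(s)\|_2\qquad(s\le t\le T).
\]
\end{prop}

\begin{proof}
Let $u_j=S+Z+w_j$ and $a=u_1^2+u_1u_2+u_2^2$, which satisfies \eqref{quad}. The
difference $d=w_1-w_2$ solves $\airy d=\sigma\partial_x(ad)$. The right side is bounded
in $L^2$ by Lemma \ref{noloss}, so \eqref{energy} applies with exponent $C\e^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
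Let $w^{t_0}$ be the solution given by Proposition \ref{global}. For $\delta_0$ small
and $0<s<t_0\le t$, Proposition \ref{diff} and \eqref{uniform} give
\[
\|w^s(t)-w^{t_0}(t)\|_2\le(t/t_0)^\kappa\|w^s(t_0)\|_2
\lesssim t^\kappa\,t_0^{1/6-\kappa}.
\]
So, as $t_0\to0$, $w^{t_0}$ converges in $L^2$ to some $w$, locally uniformly in $t>0$.
By \eqref{agmon}, the profiles converge in $L^\infty$, also locally uniformly. Hence
$w\in\E((0,+\infty))$, and $w$ satisfies \eqref{uniform} for all $t>0$. The
corresponding terms $R$ converge in $L^2$, because the functions $S+Z+w^{t_0}$ are
locally in time uniformly bounded. Thus $w$ solves \eqref{eqw}, and $u$ solves
\eqref{mkdv}.

Estimates \eqref{uniform} and \eqref{agmon} give \eqref{better}. For $\delta_0$ small,
the $L^2$ bound in \eqref{bounds} follows at once. For the other bound, we use
$\|w\|_{\E(t)}\le C\delta$ when $t^{1/9}\ge C$. On the remaining bounded interval we
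have $\|w\|_{\E(t)}\lesssim\delta^3t^{1/9}$.

As $t\to0^+$, we have $w\to0$ and $Z\to z$ in $L^2$. We also have $\hat w\to0$ and
$e^{it\xi^3}\hat z\to\hat z$ in $L^\infty$, the latter because $\hat z$ is bounded and
tends to zero at infinity. This proves the two limits.

Finally, let $w_1$ and $w_2$ be two solutions satisfying \eqref{bounds}. For
$0<s<t\le1$, Proposition \ref{diff} with $\e=\delta$ gives
$\|w_1(t)-w_2(t)\|_2\le2\delta^2(t/s)^\kappa s^{1/18}$. This tends to $0$ with $s$,
because $\kappa<1/18$. So $w_1=w_2$ on $(0,1]$. The same proposition, with $s=1$ and
$\e=\delta T^{1/9}$, gives $w_1=w_2$ on $[1,T]$ for every $T$.
\end{proof}

\appendix

\section{On the class of perturbations}\label{app}

This appendix justifies Remark \ref{compare}(i), and is not used above. By
\cite[Theorem 1]{CCV19}, there are nonzero self-similar solutions with $\alpha=0$ and
arbitrarily small norm in $\E((0,+\infty))$.

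\begin{prop}
Let $S\in\E((0,+\infty))$ be a nonzero self-similar solution with $\alpha=0$, and let
$\delta>0$. There is a real $z\in C_c^\infty$, with norm \eqref{printed} less than
$\delta/2$, for which no solution $w\in\E((0,+\infty))$ of \eqref{eqw} satisfies
\eqref{bounds}.
\end{prop}

\begin{proof}
Let $N$ be large, $X=N^6$ and $\psi(x)=\chi(x/(Xe^N))-\chi(x/X)$, with $\chi$ as in
Section \ref{sec3}. For $\vartheta\in\{0,\pi/2\}$, set
\[
z=\frac{\gamma}{N}\,\frac{\psi(x)}x\cos(Nx+\vartheta),\qquad
\Theta=Nx+N^3t+\vartheta .
\]
We have $\|\psi/x\|_1\lesssim N$, $\|\jap\xi\hat\psi\|_1\lesssim1$ and
$\|\psi/x\|_{H^3}+\|\psi'\|_{H^3}\lesssim N^{-3}$. So the norm \eqref{printed} of $z$ is
$O(\gamma)$, and we fix $\gamma>0$ small. Suppose that $w$ exists for both values of
$\vartheta$. Below, $t\in[1,2]$ and the constants do not depend on $N$.

\emph{Step 1. An upper bound.} As in Step 1 of Proposition \ref{modulus},
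$\tilde w(t,0^\pm)$ does not depend on time. By \eqref{bounds} it vanishes, so
$Lw\in L^2$. With Lemma \ref{decay}, we see that $[u]_t$, $\|q\|_2$ and the $L^2$ norm
of $v=Lw+3\sigma tR$ are $O(1)$.

We have $u\in L^\infty_tH^2_{\mathrm{loc}}$ and
$\partial_tu\in L^\infty_tH^{-1}_{\mathrm{loc}}$. So the chain rule applies to $u^3$,
and the computation \eqref{Lambdan} is valid without $J$:
\[
\airy v=3\sigma u^2\,\partial_x(v+LZ).
\]
We test this equation against $\varphi=\mathbf 1_{x<0}|x|^{-1/2}\psi\sin\Theta$. On the
support of $\varphi$ we have $|x|\ge N^6$ and $u^2\lesssim N^{-3}$. Hence $\varphi$,
$\airy\varphi$ and $\partial_x(u^2\varphi)$ are $O(N^{1/2})$ in $L^2$, and
\[
\Big|\int_1^2\!\!\int u^2\varphi\,\partial_xLZ\,dx\,dt\Big|\lesssim N^{1/2}.
\]
The function $\gamma N^{-1}\psi\cos\Theta$ equals $xz$ at time $0$, and it solves the
Airy equation up to an error $O(1)$ in $H^1$. Therefore
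$\partial_xLZ=-\gamma\psi\sin\Theta+O_{L^2}(1)$. We insert this, use
$S^2\le2u^2+2q^2$, and add the two cases $\vartheta=0,\pi/2$. The result is
\begin{equation}\label{upper}
\int_1^2\!\!\int_{x<0}S^2\psi^2|x|^{-1/2}\,dx\,dt\lesssim N^{1/2}.
\end{equation}

\emph{Step 2. A lower bound.} Let $U(s)=V(-s)$ and
\[
\mathcal H=3U'^2+sU^2-\tfrac{3\sigma}2U^4,\qquad
E=s^{-1/2}\mathcal H+\tfrac32s^{-3/2}UU' .
\]
The ODE \eqref{selfsim} gives $\mathcal H'=U^2$ and
$E'=\frac94(\sigma s^{-3/2}U^4-s^{-5/2}UU')$. As $U$ is bounded and not identically
zero, for large $s$ we have $E\simeq s^{-1/2}(U'^2+sU^2)>0$ and $|E'|\lesssim s^{-2}E$.
Hence $E$ and $s^{-1/2}\mathcal H$ have the same positive limit, and
$\int_Y^{2Y}U^2\gtrsim Y^{1/2}$ for large $Y$.

It follows that each dyadic interval in $[-Xe^N,-2X]$ contributes at least a fixed
positive amount to the left side of \eqref{upper}. That side is then $\gtrsim N$, which
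is a contradiction for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC22} S. Correia and R. C\^ote, \emph{Perturbation at blow-up time of
self-similar solutions for the modified Korteweg--de Vries equation}, Arch. Ration.
Mech. Anal. 248 (2024); arXiv:2201.03240.

\bibitem{CC24} S. Correia and R. C\^ote, \emph{Sharp blow-up stability for
self-similar solutions of the modified Korteweg--de Vries equation}, arXiv:2402.16423.

\bibitem{CCV19} S. Correia, R. C\^ote and L. Vega, \emph{Asymptotics in Fourier space
of self-similar solutions to the modified Korteweg--de Vries equation}, J. Math. Pures
Appl. 137 (2020); arXiv:1807.02302.

\bibitem{CCV20} S. Correia, R. C\^ote and L. Vega, \emph{Self-similar dynamics for the
modified Korteweg--de Vries equation}, Int. Math. Res. Not. (2021); arXiv:1904.04524.

\bibitem{DZ93} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory
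Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. 137 (1993).

\bibitem{GPR16} P. Germain, F. Pusateri and F. Rousset, \emph{Asymptotic stability of
solitons for mKdV}, Adv. Math. 299 (2016).

\bibitem{GP92} R. Goldstein and D. Petrich, \emph{Solitons, Euler's equation, and
vortex patch dynamics}, Phys. Rev. Lett. 69 (1992).

\bibitem{HG16} B. Harrop-Griffiths, \emph{Long time behavior of solutions to the mKdV},
Comm. Partial Differential Equations 41 (2016).

\bibitem{HN99} N. Hayashi and P. Naumkin, \emph{Large time behavior of solutions for
the modified Korteweg--de Vries equation}, Int. Math. Res. Not. (1999).

\bibitem{HN01} N. Hayashi and P. Naumkin, \emph{On the modified Korteweg--de Vries
equation}, Math. Phys. Anal. Geom. 4 (2001).

\bibitem{IT15} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear
Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity 28 (2015).

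\bibitem{IT23} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing
dispersive equations: Part I}, arXiv:2205.12212.

\bibitem{KVZ18} R. Killip, M. Vi\c san and X. Zhang, \emph{Low regularity conservation
laws for integrable PDE}, Geom. Funct. Anal. 28 (2018).

\bibitem{PV07} G. Perelman and L. Vega, \emph{Self-similar planar curves related to
modified Korteweg--de Vries equation}, J. Differential Equations 235 (2007).

\bibitem{Sh85} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon
equations}, Comm. Pure Appl. Math. 38 (1985).

\end{thebibliography}

\end{document}
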